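\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\reg}{\mathsf{R}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Extended Hodge Theory for Iterated Fibred Cusp Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a pseudomanifold with one smooth singular stratum, we show that extended weighted $L^2$
harmonic forms represent intersection cohomology for every metric quasi-isometric to a fibred
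cusp metric. This was known for geometrically flat link bundles and metrics asymptotic to a
model. For pseudomanifolds of arbitrary depth, we prove that the Hodge decomposition behind this
result holds if and only if the two intersection cohomologies determined by the weight agree on
every link. Under this condition we obtain the Hodge isomorphisms, the long exact sequence and
the Lagrangian space of boundary data. Two examples of depth two show that the Hodge isomorphisms
can fail without it.
\end{abstract}

\section{Introduction}

On a compact manifold, every cohomology class has a unique harmonic representative. On a manifold
with a cylindrical end, the $L^2$ harmonic forms see only the image of relative in absolute
cohomology. To represent the two groups themselves one needs extended harmonic forms, which just
fail to be square integrable \cite{APS}, \cite{Me}.

For fibred cusp metrics, intersection cohomology takes over the role of these groups. Hausel,
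Hunsicker and Mazzeo \cite{HHM} identified the $L^2$ harmonic forms with the image of one middle
perversity group in the other. Related results for foliated and quasi-fibred ends are in \cite{GR}
and \cite{KR}. Hunsicker and Rochon \cite{HR} treated iterated fibred cusp metrics in any depth,
for weights at which $d$ has closed range. At the remaining weights, which include the unweighted
case on a general non-Witt space, extended forms are needed. Hunsicker \cite{Hu} developed their
theory, and it was applied to intersection spaces in \cite{BH}. Her theorem has three hypotheses:
there is one smooth singular stratum, its link bundle is flat with isometric structure group, and
the metric agrees to order $x^2$ with a model that is a local product on that bundle. The last two
come from the parametrix of \cite{GH}. M\"uller's harmonic representatives of de Rham cohomology
\cite{Mu} require a similar flatness condition. In this paper we remove the last two hypotheses
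and replace the first by a topological condition on links.

Let $X$ be a compact oriented smoothly stratified pseudomanifold of dimension $n$, with regular
stratum $M$. Strata of codimension one are allowed. Each singular stratum $B$ has a link $L_B$, of
dimension $f_B$, and a defining function $x_B$. By an {\em iterated fibred cusp metric} we mean any
smooth complete metric $g$ on $M$ which, over each small coordinate cube $V$ in each $B$, is
quasi-isometric to
\begin{equation}\label{model}
g_V+dt^2+e^{-2t}g_F,\qquad t=-\log x_B .
\end{equation}
Here $g_F$ is a metric of the same kind on the regular stratum $F$ of $L_B$. These are the quasi
iterated fibred cusp metrics of \cite{HR}. We assume no asymptotics and no bounds on derivatives
of $g$.

A weight is a family $c=(c_B)$ of real numbers. Put $x=\prod x_B$, $x^c=\prod x_B^{c_B}$ and
$p_B=f_B/2-c_B$. The weight determines two intersection cohomologies, $IH^*_-$ and $IH^*_+$, with
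local calculations
\[
IH_-^j(C(L_B))=\begin{cases} IH^j_-(L_B)& j<p_B\\ 0& j\geq p_B,\end{cases}
\quad
IH_+^j(C(L_B))=\begin{cases} IH^j_+(L_B)& j\leq p_B\\ 0& j> p_B,\end{cases}
\]
and a natural map $\iota:IH_-^*\to IH^*_+$. Every perversity arises in this way. For $c=0$ we get the
two middle perversities, and for one singular stratum we get the groups
$IH^*_{(f/2)-c\mp\epsilon}(X,B)$ of \cite{Hu}. We say that $(X,c)$ satisfies the
{\em link condition} if
\[
\iota:IH^*_-(L_B)\to IH^*_+(L_B)\ \mbox{ is an isomorphism for every singular stratum } B.
\]
This is automatic when the links are smooth, so {\em in depth one it holds for every $X$ and every
$c$}. For $c=0$ it holds, in any depth, if all the non-Witt strata are closed.

Let $W_s=W_s(c)$ be the Hilbert space $x^sx^cL^2\Omega^*(M,g)$, for $s\in\R$. Let $\delta$ be the
formal adjoint of $d$ for the inner product $\langle\,,\rangle$ of $W_0$, and put
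$\Delta=(d+\delta)^2$ and $*_c=x^{-2c}*$. We write
\[
\calD_s=\{\omega\in W_s\mid d\omega\in W_s\},\qquad
\calD^\delta_s=\{\omega\in W_s\mid \delta\omega\in W_s\}.
\]
The $j$-forms with $(d+\delta)\omega=0$ that lie in $W_0$ make up the space $\calH^j_{L^2}$. Those
that lie in $\bigcap_{\epsilon>0}W_{-\epsilon}$ make up the space $\calH^j_{ext}$ of extended
harmonic forms.

Our first theorem says exactly when forms slightly larger than $L^2$ have a Hodge decomposition.

\begin{thm}\label{decomp}
Let $g$ be any iterated fibred cusp metric and $c$ any weight. The decomposition
\begin{equation}\label{hodge}
W_{-\epsilon}=d\calD_{-\epsilon}\oplus\calH^*_{L^2}\oplus\delta\calD^\delta_{-\epsilon}
\end{equation}
holds for all sufficiently small $\epsilon>0$ if and only if $(X,c)$ satisfies the link condition.
\end{thm}

From this we deduce the extended Hodge theorem, which generalises Theorem 1.2 of \cite{Hu}. Let $S_c$
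be the space of coclosed solutions of $\Delta\eta=0$ in $\bigcap_{\epsilon>0}\calD_{-\epsilon}$, and
$T_c$ the space of closed solutions in $\bigcap_{\epsilon>0}\calD^\delta_{-\epsilon}$.

\begin{thm}\label{exthodge}
Assume the link condition. For any iterated fibred cusp metric,
\[
\calH^j_{ext}=dS^{j-1}_c\oplus\delta T^{j+1}_c\oplus\calH^j_{L^2},\qquad
\calH^j_{L^2}\cong\im\big(IH^j_-(X)\to IH^j_+(X)\big),
\]
and there are isomorphisms
\[
\mathcal{IH}^j_-:=dS_c^{j-1}\oplus\calH^j_{L^2}\cong IH^j_-(X),\qquad
\mathcal{IH}^j_+:=\delta T_c^{j+1}\oplus\calH^j_{L^2}\cong IH^j_+(X).
\]
The operator $*_c$ maps $\mathcal{IH}^j_-(c)$ onto $\mathcal{IH}^{n-j}_+(-c)$. For some $\epsilon>0$ we
have $\calH^*_{L^2}\subset W_\epsilon$, and every closed and coclosed form in $W_{-\epsilon}$ belongs to
$\calH^*_{ext}$.
\end{thm}

To describe the isomorphisms, let $\bfH_B$ be the local system on $B$ with fibre $IH_+^{p_B}(L_B)$,
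taken to be zero if $p_B\notin\mathbb{Z}$. The boundary space is
\[
Q^j=\bigoplus_B H^{j-p_B}(B;\bfH_B).
\]
The isomorphism for $IH_+$ sends a form to its class. The one for $IH_-$ uses an inner product on $Q$,
as it does for a cylindrical end.

\begin{thm}\label{les}
Assume the link condition, and fix an inner product $(\,,)$ on each $Q^j$. For any iterated fibred cusp
metric there are boundary data maps $\bd_T:\calH^j_{ext}\to Q^j$ and $\bd_S:\calH^j_{ext}\to Q^{j-1}$,
and a commutative diagram with exact rows
\[
\xymatrix{
Q^{j-1}\ar[r]\ar@{=}[d]&\mathcal{IH}^j_-\ar[r]\ar[d]^{\cong}&
\mathcal{IH}^j_+\ar[r]^{\bd_T}\ar[d]^{\cong}&Q^j\ar@{=}[d]\\
Q^{j-1}\ar[r]^{\partial}&IH^j_-(X)\ar[r]^{\iota}&IH^j_+(X)\ar[r]^{r}&Q^j .}
\]
The images of $\bd_T$ and $\bd_S$ are orthogonal complements in $Q$. The map $(\bd_T,\bd_S)$ has kernel
$\calH^*_{L^2}$, and its image is Lagrangian in $Q\oplus Q$ for the form $(u_1,v_2)-(u_2,v_1)$.
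\end{thm}

In depth one, the boundary data are actual limits as soon as the metric has a limit. Let
$\phi:Y\to B$ be the link bundle, with fibre $F$. A product type metric has the form
$g_0=dt^2+\phi^*g_B+e^{-2t}h$ on the end, for any horizontal distribution and any family $h$ of fibre
metrics. It identifies $Q$ with the space $\calH^*(B,\calH^p(F))$ of harmonic forms with fibre harmonic
coefficients, which carries the $L^2$ inner product of $Y$. Let $1_m$ be the characteristic function of
$\{m\leq-\log x<m+1\}$, and let $\|\cdot\|$ be the norm of $W_0$.

\begin{thm}\label{limits}
Let $X$ have one smooth singular stratum, and let $\epsilon>0$ be sufficiently small.
\begin{enumerate}
\item For any $g$ as above, Theorem \ref{exthodge} remains true with $S_c$ and $T_c$ both replaced by the
null space of $\Delta$ in $W_{-\epsilon}$. Each $\omega\in\calH^*_{ext}$ satisfies
$\sup_m\|1_m\omega\|<\infty$.
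\item Suppose that $|g-g_0|_{g_0}\to0$ at infinity, and give $Q$ the inner product from $g_0$. Then for
$\omega\in\calH^*_{ext}$,
\[
\lim_{m\to\infty}\|1_m(\omega-\bd_T\,\omega-dt\wedge\bd_S\,\omega)\|=0 .
\]
If also $c=0$, the images of $\bd_T$ and $\bd_S$ are exchanged by $*_Y$, and each is Lagrangian for the
intersection pairing on $Q$.
\end{enumerate}
\end{thm}

One might hope that Theorem \ref{exthodge} holds on all pseudomanifolds, even where (\ref{hodge}) does
not. This is false already without weights.

\begin{thm}\label{counter}
Let $c=0$.
\begin{enumerate}
\item The double suspension of the torus $\TT$ has an iterated fibred cusp metric for which
$\calH^2_{ext}$ is infinite dimensional.
\item There is a five dimensional pseudomanifold of depth two with $IH^2_-(X)=IH^3_+(X)=0$, on which
$\calH^2_{L^2}$ and $\calH^3_{L^2}$ are nonzero for every iterated fibred cusp metric.
\end{enumerate}
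\end{thm}

In particular, the formula of \cite{HHM} for $L^2$ harmonic forms does not extend to depth two. We do not
determine the harmonic forms in general when the link condition fails. The positive results pass to the
conformal metrics $x^{-2}g$, and so to all fibred boundary metrics, because in degree $j$ the weight $c$
for $x^{-2}g$ is the weight $c+n/2-j$ for $g$.

The proofs use no parametrix for $\Delta$. We construct one projection onto the closure of the exact
forms that is bounded for all nearby weights. The formula of Kerzman and Stein \cite{KS}, combined with
conjugation by weights as in \cite{CT}, then gives the same bounds for the orthogonal projection of any
metric in the class.

\section{Background}

We use the following facts from \cite{ALMP}, \cite{DLR} and \cite{HR}. Each singular stratum $B$ has a
tubular neighbourhood, or {\em tube}, with regular part $(0,\infty)_t\times Y$, where $\phi:Y\to B$ is a
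bundle with fibre $F$. Say that a stratum lies above $B$ if it is different from $B$ and its closure
contains $B$. Over a small cube $V\Subset B$ we have $Y=V\times F$. There the defining functions of
strata above $B$ are those of $L_B$, and those of the other strata different from $B$ are bounded away
from zero. The closure of the part of the tube over a compact set $K\subset B$ meets only $B$ and strata
above it. The part over $B-K$ lies in any given neighbourhood of $\overline B-B$ if $K$ is large.
Finally, $X$ has partitions of unity with bounded differentials.

Put $\tau=-\log x$, and drop the subscript $B$ when the stratum is understood. By (\ref{model}), the
square of the $W_s$ norm of a form of degree $k$ along $F$ is comparable to
\begin{equation}\label{density}
\int_0^\infty e^{2(k-p+s)t}\,\|\omega(t)\|^2_{L^2(V;W_s(F))}\,dt .
\end{equation}
Throughout, $0<\epsilon\leq1/2$ is so small that $[p_B-\epsilon,p_B+\epsilon]$ contains no integer other
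than possibly $p_B$. It will be decreased finitely many times.

As $g$ is complete, $C_0^\infty$ is dense in $\calD_s$ and in $\calD_s^\delta$. Hence
\begin{equation}\label{parts}
\langle d\alpha,\beta\rangle=\langle\alpha,\delta\beta\rangle
\qquad\mbox{for }\alpha\in\calD_s,\ \beta\in\calD^\delta_{-s}.
\end{equation}
The map $*_c:W_s(c)\to W_s(-c)$ is an isometry that exchanges $d$ and $\delta$ up to sign. We write the
Kodaira decomposition and its orthogonal projections as
\[
W_0=\calE\oplus\calH^*_{L^2}\oplus\overline{\delta C_0^\infty},\qquad
\calE=\overline{dC_0^\infty},\qquad 1=P_d+P_H+P_\delta .
\]

A {\em contraction} on a space of weighted $L^2$ forms is a pair $(G,\Pi)$ of bounded operators of degrees
$-1$ and $0$, with $\Pi$ of finite rank, such that
\begin{equation}\label{contr}
dG\omega+Gd\omega=\omega-\Pi\omega
\end{equation}
whenever $\omega$ and $d\omega$ lie in the space. This forces $\Pi$ to commute with $d$. We need three
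standard facts.

\paragraph{Products.} A contraction on $F$ acts on forms over $N\times F$, for any manifold $N$, with
the usual sign rule. Equation (\ref{contr}) then holds if $\omega$ and $d\omega$ are $L^2$ locally in
$N$. Indeed, after mollifying in $N$ the forms $d_N\omega$ and $d_F\omega$ are separately $L^2$, and $G$
anticommutes with $d_N$.

\paragraph{Cubes.} On a cube $V$, average the Poincar\'e homotopy over its centre against a bump function
$\theta$ of integral one. The result $G_V$ has order $-1$, so it is compact on $L^2(V)$. It forms a
contraction with $\Pi_V$, which is $\int\theta\,\cdot$ on functions and zero in higher degrees
\cite{CM}. If a convex open subset of $V$ contains the support of $\theta$, both operators preserve the
forms that vanish on that subset.

\paragraph{Hardy's inequalities.} The operator $\int_0^t$ is bounded on $L^2(\R_+,e^{2at}dt)$ for $a<0$,
and $\int_t^\infty$ is bounded on it for $a>0$. The operator $t^{-1}\int_0^t$ is bounded for $a=0$.

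\medskip
The groups $IH_\pm^*(X)$ are the hypercohomology of Deligne sheaves $\mathcal{P}_\pm$, and are finite
dimensional. Among bounded complexes that resolve $\R$ on $M$, the sheaf $\mathcal{P}_-$ is characterised
as follows \cite{GM}, \cite{Fr}. At a point of $B$ its stalk cohomology vanishes in degrees $j\geq p_B$,
and in degrees $j<p_B$ it maps isomorphically to the cohomology of a neighbourhood with $B$ removed. For
$\mathcal{P}_+$ the ranges are $j>p_B$ and $j\leq p_B$. The next lemma is essentially the theorem of
\cite{HR}, which rests on \cite{Zu}. We recall the argument in order to cover all weights.

\begin{lemma}\label{wcoho}
We have $H^*(\calD_\epsilon)\cong IH^*_-(X)$ and $H^*(\calD_{-\epsilon})\cong IH^*_+(X)$, and the inclusion
of complexes induces $\iota$.
\end{lemma}

\begin{proof}
Let $s=\pm\epsilon$. The forms locally in $\calD_s$ give a complex of fine sheaves on $X$. By induction on
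depth, $\calD_s(F)$ has finite dimensional cohomology. So $d$ has closed range there, and Hodge theory in
$W_s(F)$ gives a contraction onto harmonic forms. Together with $G_V$, this reduces the complex over
$V\times(m,\infty)\times F$ to forms on $(m,\infty)$ with values in $H^*(\calD_s(F))$. By
(\ref{density}) and Hardy's inequalities, the cohomology is $H^k(\calD_s(F))$ for $k<p-s$ and zero
otherwise. With $B$ removed there is no growth condition in $t$, and we get all of $H^*(\calD_s(F))$. Now
apply the characterisation. The inclusion extends the identity of $\R$ on $M$, so it induces the natural
map.
\end{proof}

Thus $d\calD_{\pm\epsilon}$ is closed in $W_{\pm\epsilon}$, and by applying $*_c$, so is
$\delta\calD^\delta_{\pm\epsilon}$. By (\ref{parts}) and the closed range theorem, $\langle\,,\rangle$
gives a perfect pairing of $IH^j_-(X)$ with the degree $j$ part of
\begin{equation}\label{dual}
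(\ker\delta\cap W_{-\epsilon})/\delta\calD^\delta_{-\epsilon}.
\end{equation}
Equivalently, $\int\alpha\wedge\beta$ pairs $IH^j_-$ for $c$ perfectly with $IH^{n-j}_+$ for $-c$. The maps
$\iota$ for $c$ and $-c$ are then transposes, so the link condition holds for $c$ exactly when it holds
for $-c$.

The following is a form of the obstruction sequence of \cite{GM}.

\begin{lemma}\label{obstr}
Assume the link condition. Then for every $B$ the natural map from the compactly supported cohomology of
$\bfH_B$ to $H^*(B;\bfH_B)$ is an isomorphism, and there is a long exact sequence
\[
\cdots\to Q^{j-1}\stackrel{\partial}{\to}IH^j_-(X)\stackrel{\iota}{\to}IH^j_+(X)
\stackrel{r}{\to}Q^j\to\cdots .
\]
\end{lemma}

\begin{proof}
Let $\calQ$ be the cone of $\mathcal{P}_-\to\mathcal{P}_+$. It vanishes on $M$. Add the strata one at a
time in order of decreasing dimension, with inclusions $j:U\to U\cup B$ and $i:B\to U\cup B$. The link
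condition gives $i^*Rj_*j^*\calQ=0$, and together with the local calculations it gives
$i^*\calQ\cong\bfH_B[-p_B]$. So the composite $j_!j^*\calQ\to\calQ\to Rj_*j^*\calQ$ is an isomorphism, and
$\calQ\cong j_!j^*\calQ\oplus i_*i^*\calQ$. Moreover $j_!=Rj_*$ on every direct summand of $j^*\calQ$. By
induction, $\calQ$ is the direct sum of the extensions by zero of the $\bfH_B[-p_B]$, and each of these
agrees with the derived direct image. Take hypercohomology.
\end{proof}

Call an operator {\em tame} if, for some $\epsilon>0$, it is bounded on $W_{-\epsilon}$ and restricts to a
bounded operator on $W_\epsilon$. The definition and the next lemma apply to any scale $e^{-s\tau}W_0$ of
$L^2$ spaces with $\tau$ bounded below. We complexify where necessary.

\begin{lemma}\label{tame}
\begin{enumerate}
\item A tame operator $T$ is bounded on $W_s$ for $|s|\leq\epsilon$, and $[\tau,T]$ is bounded on $W_0$.
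Sums, products and $W_0$-adjoints of tame operators are tame.
\item Let $E$ be a closed subspace of $W_0$. Suppose that $E\subset W_\epsilon$, or that $E$ is the range
in $W_0$ of a tame idempotent. Then the orthogonal projection $P$ onto $E$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $W_{\pm\epsilon}$ give, in the operator norm of $W_0$,
\begin{equation}\label{offdiag}
\|1_mT1_l\|\leq Ce^{-\epsilon|m-l|}.
\end{equation}
By Schur's test, $e^{s\tau}Te^{-s\tau}$ is a holomorphic family of bounded operators on $W_0$ for
$|{\rm Re}\,s|<\epsilon$. Its derivative at zero is $[\tau,T]$. Since $W_s$ and $W_{-s}$ are dual, (1)
follows. If $T$ is invertible on $W_0$, continuity of this family makes it invertible on $W_s$ for small
$|s|$. The inverses agree because the spaces are nested, so $T^{-1}$ is tame.

If $E\subset W_\epsilon$, then $P:W_0\to W_\epsilon$ is bounded by the closed graph theorem. By duality $P$
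extends to a bounded map $W_{-\epsilon}\to W_0$, so it is tame. If $E$ is the range of a tame idempotent
$T$, then $PT=T$ and $PT^*=P$, so $P(1+T-T^*)=T$. As $T-T^*$ is skew adjoint, $1+T-T^*$ is invertible on
$W_0$. Hence $P=T(1+T-T^*)^{-1}$ is tame.
\end{proof}

\section{Proof of Theorem \ref{decomp}}

Sufficiency of the link condition is part of the following statement.

\begin{prop}\label{induct}
Assume the link condition. Then $P_d$, $P_H$ and $P_\delta$ are tame, and for small $\epsilon$ we have
(\ref{hodge}) and $\calH^*_{L^2}\subset W_\epsilon$. If in addition $\iota$ is an isomorphism for $X$
itself, there is a tame $G$ such that $(G,P_H)$ is a contraction on $W_s$ for all small $|s|$.
\end{prop}

We prove this by induction on depth, starting from the classical Hodge theorem. Every link of a link is a
link of $X$. So we may assume that each link has a tame contraction $(G_F,\Pi_F)$, where $\Pi_F$ is the
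projection onto its weighted $L^2$ harmonic forms.

\subsection{Regularisation}

\begin{lemma}\label{regular}
There is a degree preserving operator $\reg$, bounded from $W_s$ to $\calD_s$ for all small $|s|$, that
fixes every closed form.
\end{lemma}

\begin{proof}
Some care is needed because $d\tau$ is unbounded in depth greater than one. Let $U'\Subset U$ be relatively
compact open sets in $X$, or in $\R^b\times L$ for a link $L$. By a regulariser we mean a degree preserving
map, bounded from $W_s(U)$ to $\calD_s(U')$ for small $|s|$, that acts on closed forms by restriction.
Regularisers can be patched by partitions of unity with bounded differentials. So it suffices to construct
them on arbitrarily small neighbourhoods of each point. At a regular point, use the orthogonal projection
onto the closed $L^2$ forms of a ball. At a singular point with link $L$, we argue by induction on the
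depth of $L$. Thus we may assume that regularisers exist on $\R^b\times L$.

Using a partition of unity in $t$, it is enough to treat the pair $N'\times F\subset N\times F$ with bounds
uniform for large $m$, where
\[
N=V\times(m-2,m+2),\qquad N'=V'\times(m-1,m+1),\qquad V'\Subset V .
\]
Here the metric is uniformly quasi-isometric to $g_N+\lambda^2g_F$ with $\lambda=e^{-m}$, and the weight is
comparable to a constant multiple of the weight on $F$. Cover $N'$ by cubes of side $\lambda$ whose doubles
lie in $N$ and have bounded overlap. Take a subordinate partition of unity with
$|d\psi_i|\leq C/\lambda$. Rescaling by $1/\lambda$ turns the product of each doubled cube with $F$ into
one fixed product, on which we have a regulariser. Scale it back to get $\reg_i$, and put
$\omega'=\sum\psi_i\reg_i\omega$. Then
\[
\|\omega'\|_{W_s}+\lambda\|d\omega'\|_{W_s}\leq C\|\omega\|_{W_s},
\]
and $\omega'=\omega$ over $N'$ if $\omega$ is closed. Since $G_F$ lowers the degree along $F$, its norm for
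this metric is $O(\lambda)$. So $dG_F\omega'=\omega'-\Pi_F\omega'-G_Fd\omega'$ has norm at most
$C\|\omega\|_{W_s}$. Let $P_{N'}$ be the orthogonal projection onto closed $L^2$ forms on $N'$, applied to
forms with values in the range of $\Pi_F$. The form
\[
dG_F\omega'+P_{N'}\Pi_F\omega'
\]
is closed, has norm at most $C\|\omega\|_{W_s}$, and equals $\omega$ when $\omega$ is closed.
\end{proof}

\subsection{A finite dimensional model of the link bundle}

Fix a stratum $B$. Let $\calF_k$ be the space of forms on $Y$ that are killed by contraction with any $k+1$
vertical vectors. In any trivialisation these are the forms of degree at most $k$ along $F$. An operator is
{\em filtered} if it preserves every $\calF_k$. Over a cube $V$, the pair
\begin{equation}\label{local}
(G_F+G_V\Pi_F,\ \Pi_V\Pi_F)
\end{equation}
is a tame filtered contraction on $V\times F$.

Let $K\subset B$ be a compact submanifold of codimension zero, possibly with boundary. Let $W_s(Y_K)$ be the
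weighted $L^2$ space of forms on the slice $\{1\}\times Y$ that are supported over $K$. Differentials are
taken on all of $Y$. The next lemma is our substitute for flatness. The complex $A$ in it plays the part of
the $E_2$ term of the Leray spectral sequence (compare \cite{MM}), and the higher differentials need not
vanish.

\begin{lemma}\label{finite}
There is a tame filtered contraction $(G,\Pi)$ on the spaces $W_s(Y_K)$, in which $\Pi$ projects onto a
finite dimensional subcomplex $A\subset W_\epsilon(Y_K)$. The spaces $A_k=A\cap\calF_k$ satisfy
$dA_k\subset A_{k-1}$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many cubes $V_i$, each contained in $K$ or meeting it in a half cube. In the second
case choose the bump function for $G_{V_i}$ in the other half, so that support over $K$ is preserved. Choose
$\chi_i\in C_0^\infty(V_i)$ with sum one near $K$, and put
$\Gamma=\sum\chi_i(G_F+G_{V_i}\Pi_F)$, each term taken in its own trivialisation. Then
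$d\Gamma+\Gamma d=1-\Theta$, where
\[
\Theta=\sum\big(\chi_i\Pi_{V_i}\Pi_F-d\chi_i\wedge G_{V_i}\Pi_F\big)-\sum d\chi_i\wedge G_F .
\]
The operator $\Theta$ is filtered and commutes with $d$. The first sum is compact. The second maps $\calF_k$
to $\calF_{k-1}$, so it is nilpotent. Hence $\Theta^{f+1}$ is compact on $W_{\pm\epsilon}(Y_K)$.

On each of these two spaces the spectrum of $\Theta$ is therefore countable, and its nonzero points are
isolated and of finite multiplicity. Off the two spectra, the resolvents agree on the smaller space. The
resolvent set is connected, so the resolvent preserves every closed invariant subspace. In particular it
preserves each $\calF_k$, and acting on pairs it preserves the graph of $d$. Let $\Pi$ be the Riesz
projection at $1$. Let $h(z)$ be zero near $1$ and $(1-z)^{-1}$ near the rest of the spectra. Then
$(\Gamma h(\Theta),\Pi)$ is a tame filtered contraction. The range $A$ of $\Pi$ is finite dimensional, so it
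equals $\Pi(C_0^\infty)$. Thus it is a subcomplex of $W_\epsilon(Y_K)$.

To get the last property we cancel pairs, as in \cite{Ba}. Let $k$ be least with $dA_k\not\subset A_{k-1}$,
and choose a homogeneous $e\in A_k$ with $de\in A_l-A_{l-1}$ for some $l\geq k$. Choose a homogeneous
functional $\mu$ on $A$ that vanishes on $A_{l-1}$ and has $\mu(de)=1$. The map $\gamma(a)=\mu(a)e$ is
filtered, and
\[
\pi(a):=(d\gamma+\gamma d)a=\mu(a)\,de+\mu(da)\,e
\]
is a projection onto the span of $e$ and $de$. It is filtered, because $\mu$ vanishes on $dA_{k-1}$ by the
minimality of $k$. Replace $(G,\Pi)$ by $(G+\gamma\Pi,(1-\pi)\Pi)$. This lowers $\dim A$ by two, so the
process ends.
\end{proof}

We record one more consequence of (\ref{local}), for use when $p$ is an integer. Let $\calT_k$ be the
complex of forms $a$ on $Y$ that are in $\calD_\epsilon$ locally over $B$ and satisfy $a,da\in\calF_k$. These
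are complexes of fine sheaves on $B$, and (\ref{local}) preserves them. So the stalk cohomology of $\calT_k$
is that of the link in degrees at most $k$, and
\begin{equation}\label{resol}
\calT_p/\calT_{p-1}\ \mbox{ is a fine resolution of }\ \bfH_B[-p].
\end{equation}
The comparison with the de Rham complex of $\bfH_B$ sends $a$ to the fibrewise cohomology class of its part
of fibre degree $p$, which is fibrewise closed.

\subsection{A homotopy on each tube}

Fix a smooth function $\chi(t)$ that is zero for $t\leq1/2$ and one for $t\geq1$.

\begin{lemma}\label{tube}
Let $K'$ be a compact subset of the interior of $K$. There is a tame operator $T_B$ on $M$ with the following
properties.
\begin{enumerate}
\item $T_BW_0\subset\calE$, and every $T_B\omega$ is supported in the tube over $K$.
\item If $\omega\in W_0$ is closed and its restriction to the tube is supported over $K'$, then for $t>1$ the
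form $\omega-T_B\omega$ is the pullback of an element of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{density}), for a family $\alpha(t)$ of forms supported over $K$, the squared $W_s$ norms of $\alpha$
and of $dt\wedge\alpha$ are comparable to
\[
\int_0^\infty\sum_{k=0}^f e^{2(k-p+s)t}\,{\rm dist}_{W_s(Y_K)}(\alpha(t),\calF_{k-1})^2\,dt .
\]
So the filtered operators $G$ and $\Pi$ of Lemma \ref{finite}, applied at each $t$, are bounded on $W_s$ for
$|s|\leq\epsilon$. Choose a graded splitting $A_k=A(0)\oplus\dots\oplus A(k)$. On functions with values in
$A(k)$, the $W_s$ norm is equivalent to that of $L^2(e^{2(k-p+s)t}dt)$. Define
\[
I=\int_0^t\ \mbox{ on $A(k)$ for }k\leq p,\qquad I=-\int_t^\infty\ \mbox{ on $A(k)$ for }k>p .
\]
By Hardy's inequalities, $I:W_s\to W_{s-1}$ is bounded for $|s|\leq\epsilon$, and $(1+t)^{-1}I$ is bounded on
$W_0$. Since $dA_k\subset A_{k-1}$, the operator $d_Y$ maps $A$-valued functions in $W_{s-1}$ boundedly to
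$W_s$. Hence $d_YI$ is bounded on $W_s$ for all $|s|\leq\epsilon$, including $s=0$.

Choose a smooth function $\kappa$ on $B$, supported in $K$ and equal to one near $K'$. For $\omega\in W_s$ put
$\omega'=(\kappa\circ\phi)\,\reg\omega$ on the tube, and write $\Pi\omega'=\alpha+dt\wedge\beta$. Define
\[
J\omega=\chi\,(G\omega'+I\beta),\qquad T_B\omega=dJ\omega .
\]
The formula
\begin{equation}\label{dJ}
d(G\omega'+I\beta)=\omega'-Gd\omega'-\alpha+d_YI\beta
\end{equation}
and the bounds above show that $T_B$ is tame. If $\omega\in W_0$, then $(1+t)^{-1}J\omega\in W_0$. So the forms
$(1-\chi(t/m))J\omega$ lie in $\calD_0$, and their differentials tend to $T_B\omega$ in $W_0$ as $m\to\infty$.
This proves (1).

In the situation of (2) we have $\omega'=\omega$ on the tube. By (\ref{dJ}),
$\omega-T_B\omega=\alpha-d_YI\beta$ for $t>1$. This form takes values in $A$, is closed, and has no $dt$
component. It is therefore independent of $t$.
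\end{proof}

\subsection{Proof of Proposition \ref{induct}}

\paragraph{The projections.}
List the singular strata $B_1,\dots,B_q$ in order of increasing dimension, and let $Z_0=\ker d\cap W_0$. We
claim that for each $i$ there are
\begin{itemize}
\item a tame operator $T_i$ with $T_iW_0\subset\calE$,
\item a closed subspace $Z_i\subset Z_0$ of finite codimension, and
\item an open neighbourhood $U_i$ of $B_1\cup\dots\cup B_i$ in $X$,
\end{itemize}
such that $(1-T_i)\omega$ vanishes on $U_i$ for all $\omega\in Z_i$. Start with $T_0=0$ and $U_0=\emptyset$. For
$B=B_{i+1}$, the set $U_i$ contains $\overline B-B$. So we can choose $K'$ and $K$ such that the tube over
$B-K'$ lies in $U_i$. Put $T_{i+1}=T_i+T_B(1-T_i)$. For $\omega\in Z_i$, Lemma \ref{tube} applies to
$(1-T_i)\omega$, and shows that $(1-T_{i+1})\omega$ is an element of $A$ for $t>1$. Let $Z_{i+1}$ be the subspace
where this element is zero. The closure of the tube over $K$ misses $B_1,\dots,B_i$. Remove it from $U_i$ and add
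the neighbourhood $\{t>1\}$ of $B$ to get $U_{i+1}$. This proves the claim.

Put $T=T_q$ and $C=X-U_q$, a compact subset of $M$. By density, $\calE\cap Z_q$ has a finite dimensional complement
$E_1$ in $\calE$ with $E_1\subset dC_0^\infty$. The space
\[
E=\{\omega\in\calE\mid{\rm supp}\,\omega\subset C\}+(1-T)E_1
\]
is closed in $W_0$, lies in $\calE\cap W_\epsilon$, and contains $(1-T)\calE$. By Lemma \ref{tame}, its orthogonal
projection $P$ is tame. The tame operator $T+P(1-T)$ maps $W_0$ to $\calE$ and is the identity on $\calE$. By Lemma
\ref{tame} again, $P_d$ is tame. The same result for $-c$, conjugated by $*_c$, shows that $P_\delta$ is tame. Hence
so is $P_H$.

\paragraph{The decomposition.}
For small $\epsilon$, the three projections decompose $W_{-\epsilon}$. The range of $P_d$ there is the closure of
$dC_0^\infty$ in $W_{-\epsilon}$. This is $d\calD_{-\epsilon}$, since that space is closed. In the same way
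$P_\delta W_{-\epsilon}=\delta\calD^\delta_{-\epsilon}$. It follows that $\calH^*_{L^2}$ injects into $IH^*_+(X)$, so
it is finite dimensional. By density,
\[
P_HW_{-\epsilon}=\calH^*_{L^2}=P_HC_0^\infty\subset W_\epsilon .
\]
This proves (\ref{hodge}). Now define
\[
\calH_{rel}=d\calD_{-\epsilon}\cap\ker\delta,\qquad \calH_{abs}=\delta\calD^\delta_{-\epsilon}\cap\ker d .
\]
By (\ref{hodge}) and Lemma \ref{wcoho}, taking classes gives isomorphisms
\begin{equation}\label{plus}
\calH_{abs}\oplus\calH^*_{L^2}\cong IH^*_+(X),\qquad \calH^*_{L^2}\cong\im\iota .
\end{equation}
For the second, note that $\calH^*_{L^2}\subset\calD_\epsilon$, and that $P_\delta$ kills every closed form in
$W_\epsilon\subset W_0$.

\paragraph{The contraction.}
Suppose that $\iota$ is an isomorphism for $X$. Then $\calH_{abs}=0$, so $P_\delta$ kills every closed form in
$W_{-\epsilon}$. Let $s=\pm\epsilon$ and $\omega\in W_s$. We have $P_d\omega=d\eta$ for some $\eta\in\calD_s$; for
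$s=\epsilon$ this uses the injectivity of $\iota$. The form $G\omega=P_\delta\eta$ does not depend on the choice of
$\eta\in\calD_{-\epsilon}$. By the open mapping theorem $G$ is bounded on both spaces, so it is tame. Finally,
$dG=P_d$ and $Gd=P_\delta$ on $\calD_{-\epsilon}$. This completes the induction. \qed

\subsection{Necessity of the link condition}

Suppose that (\ref{hodge}) holds for one small $\epsilon$. Then $\calH^*_{L^2}$ injects into $IH^*_+(X)$, so all three
summands are closed. Each contains the corresponding Kodaira summand. Hence $P_d$ extends boundedly to
$W_{-\epsilon}$, and being self-adjoint, it is tame. For $\alpha\in\calD_\epsilon$ and coclosed $\gamma\in W_0$ we have
$\langle\tau\,d\alpha,\gamma\rangle=\langle[\tau,P_d]\,d\alpha,\gamma\rangle$. So Lemma \ref{tame} gives
\begin{equation}\label{divcurl}
\Big|\int_M\tau\,d\alpha\wedge d\beta\Big|\leq C\,\|d\alpha\|_{W_0(c)}\|d\beta\|_{W_0(-c)}
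\end{equation}
for all $\alpha\in\calD_\epsilon(c)$ and $\beta\in\calD_\epsilon(-c)$. This passage from weighted bounds to a commutator
bound goes back to \cite{CRW}.

Assume that the link condition fails. Let $L=L_B$ have least depth among the links for which $\iota$ is not an
isomorphism. Then $L$ itself satisfies the link condition, and its links have tame contractions by Proposition
\ref{induct}. By Lemma \ref{obstr}, $L$ has a singular stratum $B'$ with $H^*(B';\bfH_{B'})\neq0$. Write its tube as
$(0,\infty)_z\times Y'$, and put $p'=p_{B'}$ and $f'=f_{B'}$.

Integration over the fibre makes the local systems $\bfH_{B'}$ for $c$ and $-c$ dual, up to the orientation system of
$B'$. By Lemma \ref{obstr}, all their cohomology classes have compactly supported representatives. So Poincar\'e duality
on $B'$ and (\ref{resol}) give homogeneous forms $a\in\calT_{p'}$ for the weight $c$ and $b\in\calT_{f'-p'}$ for the
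weight $-c$, supported over a compact subset of $B'$, with
\[
da\in\calF_{p'-1},\qquad db\in\calF_{f'-p'-1},\qquad\int_{Y'}a\wedge b=1 .
\]
If $k=\deg a$, then $\deg b=f-1-k$, where $f=\dim L$. Take $\varphi\in C_0^\infty(1,2)$ with $\int\varphi^2=1$. For large
$R$, put $a_R=\varphi(z/R)a$ and $b_R=\varphi(z/R)b$. By (\ref{density}), their weighted norms on $F$ satisfy
\begin{equation}\label{ab}
\|a_R\|+\|b_R\|=O(R^{1/2}),\qquad\|da_R\|+\|db_R\|=O(R^{-1/2}).
\end{equation}
Let $\tau'$ be the sum of the functions $-\log x_{B''}$ over the singular strata $B''$ above $B'$. Since $a$ and $b$ lie in
$\calD_\epsilon$, the bounds (\ref{ab}) still hold after each of the four forms is multiplied by $\tau'$.

Let $N=V\times\R_t$ for a cube $V\Subset B$. Choose a function $u$ and a form $\nu$ of degree $\dim N-1$, both smooth and
compactly supported in $N$, with $\int du\wedge\nu=1$. Translate them by $\log R$ in $t$ to get $u_R$ and $\nu_R$, and put
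\[
\alpha=u_R\,a_R,\qquad\beta=\nu_R\wedge b_R .
\]
On their supports $e^t$ is comparable to $R$. For the weight $-c$, the number $p$ becomes $f-p$. So (\ref{density}) and
(\ref{ab}) give
\[
\|d\alpha\|_{W_0(c)}+\|\tau'd\alpha\|_{W_0(c)}=O(R^{k-p+1/2}),\qquad\|d\beta\|_{W_0(-c)}=O(R^{p-k-1/2}).
\]
Thus the right side of (\ref{divcurl}) stays bounded. On the left side, $\tau=\log R+z+\tau'+O(1)$. The constant $\log R$
contributes zero by (\ref{parts}), and $\tau'+O(1)$ contributes $O(1)$. The remaining term is
\[
\int_Mz\,d\alpha\wedge d\beta=\pm\int_Mdz\wedge d\alpha\wedge\beta
=\pm\int_Ndu\wedge\nu\int\varphi(z/R)^2dz\int_{Y'}a\wedge b=\pm R .
\]
This contradicts (\ref{divcurl}), and finishes the proof of Theorem \ref{decomp}. \qed

\section{Proof of Theorems \ref{exthodge} and \ref{les}}

\paragraph{The extended harmonic forms.}
By (\ref{hodge}), the closed and coclosed forms in $W_{-\epsilon}$ are
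$\calH_{rel}\oplus\calH^*_{L^2}\oplus\calH_{abs}$. The space $\calH_{abs}$ increases with $\epsilon$, and its dimension is
constant by (\ref{plus}). So it does not depend on small $\epsilon$. The operator $*_c$ maps $\calH_{rel}(c)$ onto
$\calH_{abs}(-c)$, so the same is true of $\calH_{rel}$. Therefore
\[
\calH^*_{ext}=\calH_{rel}\oplus\calH^*_{L^2}\oplus\calH_{abs}.
\]
It is clear that $dS_c\subset\calH_{rel}$. Conversely, let $\omega\in\calH_{rel}$. For each small $\epsilon$ it has a
primitive $\eta\in P_\delta W_{-\epsilon}$. Then $\delta\eta=0$ and $\Delta\eta=\delta\omega=0$. Any two of these primitives
differ by an element of $\calH_{abs}$, so $\eta$ lies in every $\calD_{-\epsilon}$. Thus $\calH_{rel}=dS_c$, and applying
$*_c$ gives $\calH_{abs}=\delta T_c$. With (\ref{plus}) and Proposition \ref{induct}, this proves all of Theorem
\ref{exthodge} except the isomorphism for $IH_-$.

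\paragraph{The boundary data.}
For $\omega\in\calH^j_{ext}$, use the pairing (\ref{dual}) to define
\begin{equation}\label{bd}
\bd_T\,\omega=r[\omega],\qquad(\bd_S\,\omega,q)=\langle\omega,\partial q\rangle\quad\mbox{for all }q\in Q^{j-1}.
\end{equation}
By (\ref{plus}) and Lemma \ref{obstr}, $\bd_T$ vanishes on $\calH_{rel}\oplus\calH^*_{L^2}$ and maps $\calH_{abs}$
isomorphically onto $\im r=\ker\partial$.

By (\ref{hodge}), the quotient (\ref{dual}) is represented by $\calH_{rel}\oplus\calH^*_{L^2}$, and $\calH_{abs}$ is zero in it.
By (\ref{plus}) and Lemma \ref{obstr},
\[
IH^*_-(X)=\im\partial\oplus\calH^*_{L^2}.
\]
Both $\calH_{rel}$ and the representatives of $\im\partial=\ker\iota$ lie in $d\calD_{-\epsilon}$, so they pair to zero with
$\calH^*_{L^2}$ by (\ref{parts}). Hence the perfect pairing (\ref{dual}) restricts to a perfect pairing of $\calH_{rel}$ with
$\im\partial$. It follows that $\bd_S$ vanishes on $\calH_{abs}\oplus\calH^*_{L^2}$ and maps $\calH_{rel}$ isomorphically onto
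$(\ker\partial)^\perp$. So $(\bd_T,\bd_S)$ has kernel $\calH^*_{L^2}$ and image $\ker\partial\oplus(\ker\partial)^\perp$, which is
Lagrangian.

\paragraph{The diagram.}
The preceding paragraph shows that
\[
\mathcal{IH}^j_-\to IH^j_-(X),\qquad\omega\mapsto\partial\,\bd_S\,\omega+[P_H\omega]
\]
is an isomorphism. Define the first map in the top row of the diagram as orthogonal projection onto $(\ker\partial)^\perp$ followed
by the inverse of $\bd_S|_{\calH_{rel}}$. Define the second as $P_H$. The squares commute by these definitions and because
$\iota\partial=0$. The bottom row is exact by Lemma \ref{obstr}, so the top row is too. \qed

\section{Proof of Theorem \ref{limits}}

\paragraph{The null space of the Laplacian.}
If $\Delta\eta=0$ and $\zeta\in C_0^\infty(M)$, integration by parts gives
\[
\|d(\zeta\eta)\|^2+\|\delta(\zeta\eta)\|^2=\big\||d\zeta|\,\eta\big\|^2 .
\]
In depth one $d\tau$ is bounded. Letting $\zeta$ approximate $x^\epsilon$, we see that if $\eta\in W_{-\epsilon}$, then
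$d\eta,\delta\eta\in W_{-\epsilon}$. The same then applies to $\omega=(d+\delta)\eta$. So $d\omega=-\delta\omega$ lies in two
summands of (\ref{hodge}), and vanishes. This says that $d\delta\eta=\delta d\eta=0$. Hence $d\eta\in\calH_{rel}$ and
$\delta\eta\in\calH_{abs}$, which proves the first assertion of (1).

\paragraph{Boundedness.}
We may assume that $p\in\{0,\dots,f\}$, since otherwise $Q=0$ and $\calH^*_{ext}=\calH^*_{L^2}$. Consider the forms in
$\calD_{-\epsilon}$ that near $B$ are pulled back from $\calT_p$, and those in $\calD_\epsilon$ that near $B$ are pulled back from
$\calT_{p-1}$. They give fine subcomplexes of the sheaves in Lemma \ref{wcoho}, and by (\ref{local}) the inclusions are isomorphisms on
stalk cohomology. So they compute $IH_+^*(X)$ and $IH^*_-(X)$. Their quotient is $\calT_p/\calT_{p-1}$. Thus $r$ is restriction to $Y$,
and with the usual sign convention, $\partial[a]=[d(\chi a)]$.

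Let $\omega\in\calH_{abs}$, and let $\omega_0$ represent its class in the first subcomplex. Since $\omega-\omega_0\in d\calD_{-\epsilon}$ and
$P_d\omega=0$, we have
\begin{equation}\label{rep}
\omega=\omega_0-P_d\omega_0 .
\end{equation}
The norms $\|1_m\omega_0\|$ are bounded by (\ref{density}), so the norms $\|1_m\omega\|$ are bounded by (\ref{offdiag}). Applying $*_c$
gives the same for $\calH_{rel}$. This proves (1).

\paragraph{Limits.}
Write $\omega\sim\omega'$ if $\|1_m(\omega-\omega')\|\to0$. By (\ref{offdiag}), tame operators preserve this relation. The horizontal
distribution splits $d_Y$ into $d_F$, $d_H$ and a curvature term, which change the fibre degree by $1$, $0$ and $-1$. The space
$\calH^*(B,\calH^p(F))$ consists of the fibre harmonic forms $u$ of fibre degree $p$ for which $d_Hu$ and $d_H^*u$ have no fibre harmonic
part. The operator $*_Y$ maps it onto $\calH^*(B,\calH^{f-p}(F))$.

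For such a $u$, the form $d_Hu$ is $d_F$-closed with no harmonic part. So $d_Hu=-d_Fu'$ for a smooth $u'$ of fibre degree $p-1$. The form
$\tilde u=u+u'$ then has $d_Y\tilde u\in\calF_{p-1}$, and it represents $u$ in (\ref{resol}).

Let $\omega\in\calH^j_{abs}$ and $u=\bd_T\,\omega$. After changing $\omega_0$ by $d(\chi e)$ for some $e\in\calT_p$, we may assume that near
$B$ it is pulled back from $\tilde u+\calT_{p-1}$. Then $\omega_0\sim u$. Now put $w=*_Yu$. For the weight $-c$,
\[
\xi=d(\chi\,t\,\tilde w)\in d\calD_{-\epsilon}(-c),\qquad\xi\sim dt\wedge w,
\]
because the other terms have fibre degree less than $f-p$ and grow at most linearly in $t$. The weighted star operator of $g_0$ takes $u$ to
$\pm dt\wedge w$. Since $|g-g_0|_{g_0}\to0$, for the right choice of sign the form $\omega_1=\pm*_c^{-1}\xi$ satisfies $\omega_1\sim u$. It
lies in $\delta\calD^\delta_{-\epsilon}$, so $P_d\omega_0=P_d(\omega_0-\omega_1)\sim0$. By (\ref{rep}), $\omega\sim u$.

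If $\omega\in\calH^j_{rel}$, apply this to $*_c\omega$. We get $\omega\sim dt\wedge v$ with $v=\pm*_Y\bd_T(*_c\omega)$. For
$q\in\calH^*(B,\calH^p(F))$, the class $\partial q$ is represented by $d(\chi(t-m)\tilde q)$ for every $m\geq 0$. So by (\ref{bd}),
\[
(\bd_S\,\omega,q)=\langle\omega,\chi'(t-m)\,dt\wedge\tilde q\rangle+\langle\omega,\chi(t-m)\,d_Y\tilde q\rangle .
\]
As $m\to\infty$, the first term tends to $(v,q)$ and the second is $O(e^{-m})$. Hence $v=\bd_S\,\omega$, which proves the limit formula.

When $c=0$, the formula for $v$ shows that $*_Y$ exchanges the two images. They are orthogonal complements, and the intersection pairing is
$\pm(u,*_Yv)$. So each image is its own annihilator. \qed

\section{Proof of Theorem \ref{counter}}

Write $\langle y\rangle=(1+|y|^2)^{1/2}$. Fix a flat metric $h$ on $\TT$ and a harmonic one-form $a\neq0$.

\subsection{Infinitely many extended harmonic forms}

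The regular stratum of the double suspension of $\TT$ is $\R^2_{y,z}\times\TT$. The singular strata are two points $y=\pm\infty$ and two arcs
$z=\pm\infty$, and $x$ is comparable to $\langle y\rangle^{-1}e^{-|z|}$. Put
\[
\zeta=y+iz=\rho e^{i\theta},\qquad\ell=\log(e^4+\rho^2),\qquad\Phi(\zeta)=\zeta/\ell .
\]
Then $\Phi$ is a diffeomorphism of the plane, and
\[
\ell^2|d\Phi|^2=\Big(1-\frac{2\rho^2}{(e^4+\rho^2)\,\ell}\Big)^2d\rho^2+\rho^2d\theta^2 .
\]
The expression in brackets lies in $[1/2,1]$. Taking $t=\log|y|$ near the points and $t=|z|$ near the arcs, we see that
\[
g=\langle y\rangle^{-2}\big(\ell^2|d\Phi|^2+e^{-2\langle z\rangle}h\big)
\]
is an iterated fibred cusp metric.

For $\psi\in C_0^\infty(-1,1)$, the entire function $\Psi(w)=\int\psi(\xi)e^{i\xi w}d\xi$ satisfies
$|\Psi(w)|\leq C\langle w\rangle^{-2}e^{|\im w|}$. Put
\[
\omega={\rm Re}\big(\Psi(\Phi)\,d\Phi\big)\wedge a .
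\]
On forms of degree one in each factor, the Hodge star and the density $|\omega|^2dvol$ are unchanged when either factor of the metric is
rescaled by a function. So $\omega$ and $*\omega=\pm\im(\Psi(\Phi)\,d\Phi)\wedge*_ha$ are both closed, and
\[
|\omega|^2dvol_g\leq C\,\ell^2\langle\zeta\rangle^{-4}\,e^{2|z|/\log(e^4+z^2)}\,dy\,dz\,dvol_h .
\]
This is integrable against $e^{-2\epsilon|z|}$ for every $\epsilon>0$. Hence $\psi\mapsto\omega$ embeds $C_0^\infty(-1,1)$ in $\calH^2_{ext}$,
which proves (1).

\subsection{Harmonic forms not seen by intersection cohomology}

This example is modelled on a rank one cusp of a hyperbolic three-manifold; compare \cite{MP}. Remove $D^2\times S^1$ from
$\R^2_{y,z}\times S^1_\vartheta$ and glue in $S^1\times D^2$, so that the $\vartheta$ circles bound discs. The result is an open solid torus $N$.
The angular form $d\theta$ of the plane extends to a closed form generating $H^1(N)$. Compactifying the plane to a square gives a solid torus
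$\overline N$ with boundary $C\cup E$, where $C$ consists of the two annuli $y=\pm\infty$ and $E$ of the two annuli $z=\pm\infty$.

Let $X'$ be $\overline N\times\TT$ with the torus collapsed over each point of $E$. The part of $X'$ over $C$ has two components $L_\pm$, each the
product of a circle with the suspension of $\TT$. Collapse each of them to a point to obtain $X$. Outside a compact subset of $M=N\times\TT$, every
iterated fibred cusp metric is quasi-isometric to
\[
\langle y\rangle^{-2}\big(dy^2+dz^2+d\vartheta^2+e^{-2\langle z\rangle}h\big).
\]
There the closed form $\omega=d\theta\wedge a$ satisfies
\[
\int|\omega|^2dvol\leq C\int_{y^2+z^2\geq1}\frac{dy\,dz}{\langle y\rangle(y^2+z^2)}
\leq C'\int\frac{dy}{\langle y\rangle^2}<\infty .
\]
It is nonzero in $H^2(M)$, so it pairs nontrivially with some closed form of compact support. Hence $\omega\notin\calE$, and $P_H\omega\neq0$. Thus
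$\calH^2_{L^2}\neq0$, and $\calH^3_{L^2}\neq0$ by the Hodge star.

On the two dimensional strata we have $p=1$ and the link is connected, so $\mathcal{P}_-$ is the constant sheaf away from the two points. At those
points $p=2$. Therefore
\[
IH^2_-(X)=\ker\big(H^2(X')\to H^2(L_+)\oplus H^2(L_-)\big).
\]
A base point of $\TT$ makes $\overline N$ a retract of $X'$, with quotient the smash product $(\overline N/E)\wedge\TT$. The same holds over $C$. By
the K\"unneth formula, the map above is the tensor product of the identity of $H^1(\TT)$ with
\[
H^1(\overline N,E)\to H^1(C,\partial C)=H^1(\partial\overline N,E).
\]
This is injective, since $H^1(\overline N,\partial\overline N)\cong H_2(\overline N)=0$. So $IH^2_-(X)=0$, and $IH^3_+(X)=0$ by duality. \qed

\end{document}
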